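\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Maximal degrees and the classification of standard Clifford--Klein forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\HH{\mathbf{H}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\lf{\mathfrak{l}}
\def\af{\mathfrak{a}}
\def\bb{\mathfrak{b}}
\def\e{\mathfrak{e}}
\def\f{\mathfrak{f}}
\def\kf{\mathfrak{k}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\s{\mathfrak{s}}
\def\tf{\mathfrak{t}}
\def\uu{\mathfrak{u}}
\def\vv{\mathfrak{v}}
\def\w{\mathfrak{w}}
\def\z{\mathfrak{z}}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\spp{\mathfrak{sp}}
\def\sll{\mathfrak{sl}}
\def\nc{\mathrm{nc}}
\def\pr{\mathrm{pr}}
\def\qed{\ QED \vspace{0.2in}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
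\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{tab}[theorem]{Table}

\begin{document}
\maketitle

A compact Clifford--Klein form, or compact quotient, of a reductive
homogeneous space $G/H$ is a closed manifold $\Gamma\backslash G/H$, where
$\Gamma$ is a discrete subgroup of $G$ acting freely and properly. It is
called standard if $\Gamma$ is a cocompact lattice in a reductive subgroup
$L$ of $G$. For $H$ compact one can take $L=G$, by Borel \cite{Borel}. For
$H$ noncompact, the construction goes back to Kulkarni \cite{Kulkarni} and
Kobayashi \cite{Kob89}. Kobayashi conjectured that every $G/H$ with a compact
quotient has a standard one \cite{Kob01}. Kassel, Morita and Tholozan
\cite{KMT} give an account of this conjecture and recent obstructions.

To know what the conjecture predicts, one has to find the spaces which have
standard compact quotients. Kobayashi and Yoshino listed examples among the
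irreducible symmetric spaces \cite{KY}, and Tojo classified that case
\cite{Tojo}. Boche\'nski and Tralle treated absolutely simple groups $G$
\cite{BT}. They showed that $L$ must then act transitively on $G/H$, so that
the answer can be read from Onishchik's factorizations of simple groups
\cite{On62}, \cite{On69}. For general $G$ there is a further difficulty. Each
simple factor of $H$ or $L$ may act on many simple factors of $G$, and so the
two subgroups can tie together any number of them.

This paper solves the problem for all reductive groups $G$. The answer is a
condition on one simple factor of $H$ at a time. For $G$ semisimple, $G/H$ has
a standard compact quotient exactly when the center of $H$ is compact and each
noncompact simple factor of $H$ projects either onto a simple factor of $G$ or
onto a subgroup in a table of six rows (Theorem \ref{spaces}). We also find
all the possible groups $L$: every pair $(H,L)$ is built from the table by
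explicit constructions (Theorem \ref{triples}). Finally, for $G$ semisimple,
nothing is gained by dropping the assumption that $L$ is reductive. Any closed
connected subgroup which contains $\Gamma$ as a cocompact lattice is reductive
(Theorem \ref{hull}). As far as we know, these results are new in this
generality. They do not decide Kobayashi's conjecture, but they make it an
explicit statement for every $G/H$.

The method is the one Totaro used to classify biquotients \cite{Totaro}. He
removes from $G$ any simple factor on which the action is transitive, and he
finds out how a factor can be acted on by asking which subgroup kills its top
rational homotopy group. Both steps apply here after complexification. A count
in the top degree and in $\pi_3$ produces a simple factor of $H$ or $L$ which
lies inside one simple factor of $G$ and is almost all of it (Lemma
\ref{leaf}). We remove that factor of $G$ and use induction. The use of
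degrees to study transitive actions originates with Onishchik, whose papers
also treat factorizations of groups that are not simple. The only
classification results we quote are two of his theorems on simple groups; in
particular we do not use \cite{Tojo} or \cite{BT}.

\tableofcontents

\section{Notation}

Throughout, $G$ is a connected real reductive linear group. A closed connected
subgroup is {\it reductive} if some Cartan involution of $G$ preserves it. A
subalgebra of $\g$ is {\it compact} if it lies in the Lie algebra of a compact
subgroup. For $H$ reductive, $\h$ is the direct sum of a compact ideal, its
split center $\af_H$, and the sum $\h_{\nc}$ of its noncompact simple ideals.
We write $H_{\nc}$ for the subgroup corresponding to $\h_{\nc}$.

A subgroup $L$ acts properly, or cocompactly, on $G/H$ if and only if
$L\times H$ does so on $G$ by left and right translation. These properties are
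symmetric in $H$ and $L$. They are unchanged when we pass to a closed
cocompact subgroup of $H$ or $L$, or divide $G$ by a compact normal subgroup.
Every reductive $L$ has a torsion-free cocompact lattice \cite{Borel}. So
$G/H$ has a standard compact quotient if and only if some reductive subgroup
acts properly and cocompactly on it.

A real simple Lie algebra is either absolutely simple or complex. We call the
simple ideals of $\g$ its {\it factors}. A simple subalgebra {\it acts on} a
factor if its projection to that factor is nonzero, and hence injective. The
complex algebra $\spp_n$ has rank $n$.

The {\it degrees} of a complex simple Lie algebra are the numbers $d$ such
that the rational homotopy group $\pi_{2d-1}(\cdot)_{\Q}$ of the corresponding
simply connected group is nonzero. The smallest degree is 2 and the maximal
degree is the Coxeter number. In both of these degrees the homotopy group has
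dimension 1. The only degree of $\sll_2$ is 2. The following result is
Onishchik's \cite{On62}; see \cite{Totaro}, Lemma 4.3.

\begin{lemma}
\label{large}
Let $\uu\subsetneq\bb$ be complex simple Lie algebras. The maximal degree of
$\uu$ is at most that of $\bb$. If they are equal, the inclusion is one of
$$\spp_n\subset\sll_{2n},\quad \so_{2n-1}\subset\so_{2n},\quad
\g_2\subset\so_7,\quad \g_2\subset\so_8,\quad \f_4\subset\e_6.$$
In these cases the centralizer of $\uu$ is zero, and the inclusion has Dynkin
index 1.
\end{lemma}

Dynkin index 1 means that the canonical generator of $\pi_3$ maps to the
canonical generator. It holds because the quotients $SU(2n)/Sp(n)$,
$S^{2n-1}$, $S^7$, $S^7\times S^7$ and $E_6/F_4$ of the compact groups are
3-connected. We call $\uu$ {\it large} in $\bb$ in these five cases. For real
simple algebras, we call $\uu$ large in $\bb$ if both are absolutely simple
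and $\uu_{\C}$ is large in $\bb_{\C}$, or if $\bb$ is complex and $\uu$ is a
large complex subalgebra.

The second result we need is Onishchik's list of factorizations (\cite{On62},
\cite{On69}).

\begin{theorem}
\label{onish}
Suppose that a complex simple Lie algebra $\bb$ is the sum of two proper
semisimple subalgebras. Then there are a simple ideal $\uu$ of one of them and
a simple ideal $\vv$ of the other such that $\bb=\uu+\vv$ and $(\bb,\uu,\vv)$
is isomorphic to one of the following.
$$\begin{array}{clllll}
 & \bb & \uu & \vv & \uu\cap\vv & \\
(1) & \sll_{2n+2} & \spp_{n+1} & \sll_{2n+1} & \spp_n & n\geq 1\\
(2) & \so_{2n+2} & \so_{2n+1} & \sll_{n+1} & \sll_n & n\geq 3\\
(3) & \so_{4n+4} & \so_{4n+3} & \spp_{n+1} & \spp_n & n\geq 1\\
(4) & \so_{16} & \so_{15} & \so_9 & \so_7 & \\
(5) & \so_8 & \so_7 & \so_7 & \g_2 & \\
(6) & \so_7 & \g_2 & \so_6=\sll_4 & \sll_3 & \\
(7) & \so_7 & \g_2 & \so_5=\spp_2 & \spp_1 &
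\end{array}$$
In (4) and (5), $\vv$ is embedded by its spin representation, and so is
$\so_7\subset\so_9$ in (4). The centralizer of $\vv$ in $\bb$ is $0$, $\C$ or
$\sll_2$.
\end{theorem}

Notice that $\uu$ is always large, and that $\vv$ is large only in row (5),
which is symmetric.

\section[Spaces with standard compact quotients]{The spaces that have standard
compact quotients}
\label{positive}

By a {\it triple} $(\g,\h,\lf)$ we mean a real semisimple Lie algebra $\g$
with semisimple subalgebras $\h$ and $\lf$, all three without compact simple
ideals, such that $\g=\h+\lf$ and $\h\cap\lf$ is compact. The order of $\h$
and $\lf$ does not matter, and zero algebras are allowed. Theorem \ref{trans}
will show that triples are equivalent to proper cocompact actions. Here are
the known triples with $\g$ simple and $\h,\lf\neq 0$ (\cite{Kulkarni},
\cite{Kob89}, \cite{KY}).

\begin{tab}
\label{basic}
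$$\begin{array}{clllll}
 & \bb & \uu & \vv & \uu\cap\vv & \\
(a) & \su(2n,2) & \spp(n,1) & \su(2n,1) & \spp(n) & n\geq 1\\
(b) & \so(2n,2) & \so(2n,1) & \su(n,1) & \su(n) & n\geq 3\\
(c) & \so(4n,4) & \so(4n,3) & \spp(n,1) & \spp(n) & n\geq 1\\
(d) & \so(8,8) & \so(8,7) & \so(8,1) & \so(7) & \\
(e) & \so(4,3) & \g_{2(2)} & \so(4,1) & \su(2) & \\
(f) & \so(8,\C) & \so(7,\C) & \so(7,1) & \g_2 &
\end{array}$$
\end{tab}

In row (d), $\vv$ is embedded by its spin representation, and in row (f) by a
half-spin representation. The other embeddings are the usual ones. In each
row, $\uu$ is large and is a maximal subalgebra of $\bb$. The centralizer of
$\vv$ is $0$, $\so(2)$ or $\spp(1)$, and in particular it is compact.

\begin{theorem}
\label{spaces}
Let $H$ be a reductive subgroup of a connected real reductive linear group
$G$. Then $G/H$ has a standard compact quotient if and only if the following
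two conditions hold.

(1) The split center of $\h$ meets $[\g,\g]$ only in $0$.

(2) For each noncompact simple ideal of $\h$ there is a factor $\f$ of $\g$
such that the projection $\h'$ of this ideal to $\f$ is all of $\f$, or
$(\f,\h')$ is isomorphic to a pair $(\bb,\uu)$ or $(\bb,\vv)$ of Table
\ref{basic}.
\end{theorem}

For example, if $G$ and $H$ are complex semisimple groups, the condition is
that each simple ideal of $\h$ projects onto a factor of $\g$ or onto
$\so(7,\C)$ in a factor $\so(8,\C)$.

To describe all triples, we need two constructions besides direct sums.

First, take a row $(\bb,\uu,\vv)$ of Table \ref{basic} and simple subalgebras
$$\vv\subsetneq\bb_1\subset\bb_2\subset\cdots\subset\bb_k=\bb,\qquad k\geq 1,$$
with repetitions allowed. Let $\g=\bb_1\oplus\cdots\oplus\bb_k$. Define
subalgebras of $\g$ by
$$\n_0=\vv\subset\bb_1,\qquad
\n_j=\{(x,x):x\in\bb_j\}\subset\bb_j\oplus\bb_{j+1}\ \ (0<j<k),\qquad
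\n_k=\uu\subset\bb_k.$$
Let $\h$ be the sum of the $\n_j$ with $j$ even and $\lf$ the sum of those
with $j$ odd, or the other way around. We call $(\g,\h,\lf)$ a {\it chain}
with {\it members} $\n_j$. Each factor of a chain is acted on by one member
from $\h$ and one from $\lf$, and both images have compact centralizer. The
chains with all $\bb_j$ equal come from the familiar trick of writing $B$ as
$(B\times B)/B$; compare Kollross \cite{Kollross}. Lemma \ref{between} will
show that in any other chain, $\vv$ and the distinct $\bb_j$ form a
subsequence of
$$\spp(n,1)\subset\su(2n,2)\subset\so(4n,4)\quad\text{or}\quad
\so(4,1)\subset\so(4,2)\subset\so(4,3)\subset\so(4,4).$$
For instance, the diagonal subgroup $SU(2n,2)$ of
$SU(2n,2)\times SO_0(4n,4)$ forms a chain with $Sp(n,1)\times SO_0(4n,3)$.

Second, take a triple $(\g,\h,\lf)$, a noncompact simple Lie algebra $\f$, and
any homomorphism $\rho:\lf\rightarrow\f$. We call
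$$(\g\oplus\f,\ \h\oplus\f,\ \{(x,\rho(x)):x\in\lf\})$$
a {\it graph extension}. The same name applies with $\h$ and $\lf$
interchanged.

\begin{theorem}
\label{triples}
Up to isomorphism, the triples are exactly those obtained from a direct sum of
chains (possibly empty) by a finite sequence of graph extensions.
\end{theorem}

{\bf Proof. }Here we check that these constructions give triples. The converse
is proved in section \ref{induction}, as is Theorem \ref{spaces}.

In a chain, an element $(x_1,\ldots,x_k)$ lies in $\h\cap\lf$ if and only if
$x_1\in\vv$, $x_1=\cdots=x_k$, and $x_k\in\uu$. So
$\h\cap\lf\cong\uu\cap\vv$, which is compact. Also
$$\dim\h+\dim\lf=\dim\g-\dim\bb+\dim\uu+\dim\vv=\dim\g+\dim(\uu\cap\vv),$$
and so $\g=\h+\lf$. In a graph extension, the two subalgebras clearly span
$\g\oplus\f$. Their intersection is the image of $\h\cap\lf$ under a
homomorphism defined on the semisimple algebra $\lf$, and so it is compact.
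\qed

\section{Reducing to a factorization}

The equivalence of (1), (2) and (4) in the next lemma is due to Onishchik
\cite{On69}. We include a proof because we need (3) as well.

\begin{lemma}
\label{crit}
Let $G_{\C}$ be a simply connected complex semisimple group, with connected
reductive algebraic subgroups $H_{\C}$ and $L_{\C}$. The following are
equivalent.

(1) $G_{\C}=L_{\C}H_{\C}$.

(2) $\g_{\C}=\lf_{\C}+\h_{\C}$.

(3) Every regular function on $G_{\C}$ which is invariant under
$L_{\C}\times H_{\C}$ is constant.

(4) For each $d\geq 2$, the images of $\pi_{2d-1}(H_{\C})_{\Q}$ and
$\pi_{2d-1}(L_{\C})_{\Q}$ span $\pi_{2d-1}(G_{\C})_{\Q}$.

In particular, these conditions are unchanged when $H_{\C}$ and $L_{\C}$ are
replaced by their commutator subgroups.
\end{lemma}

{\bf Proof. }Clearly (1) implies (2), and (2) implies (3). Conditions (1), (3)
and (4) are unchanged when the two subgroups are conjugated separately. So, in
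comparing these three, we can assume that maximal compact subgroups $H_u$ and
$L_u$ lie in a maximal compact subgroup $G_u$. We show that each of the three
is equivalent to $G_u=L_uH_u$.

Condition (4) implies $G_u=L_uH_u$ by \cite{Totaro}, Corollary 4.6: a
two-sided action of a connected compact group on $G_u$ is transitive if its
orbit map is onto on rational homotopy groups. The converse follows from the
fibration $L_u\cap H_u\rightarrow L_u\times H_u\rightarrow G_u$, since a
compact Lie group has no rational homotopy in positive even dimensions.

Regular functions are dense in the continuous functions on $G_u$. By
averaging, the invariant ones separate the orbits of $L_u\times H_u$. So (3)
implies $G_u=L_uH_u$.

Finally, suppose that $G_u=L_uH_u$. Then the orbit $L_{\C}H_{\C}$ is open.
Embed $G_{\C}$ in $SL(N,\C)$ with $G_u\subset SU(N)$. The identity has the
least Hilbert--Schmidt norm among matrices of determinant 1, and an orbit on
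which the norm attains its minimum is closed, by Kempf and Ness \cite{KN}.
This gives (1). \qed

For $G$ absolutely simple and the action proper, the transitivity in the
following theorem is the result of Boche\'nski and Tralle \cite{BT} mentioned
in the introduction. The proof below needs no classification.

\begin{theorem}
\label{trans}
Let $G$ be semisimple without compact factors, and let $H$ and $L$ be
reductive subgroups. Then $L\backslash G/H$ is compact if and only if
$\g=\h_{\nc}+\lf_{\nc}$, and in that case $G=L_{\nc}H_{\nc}$. The action of
$L$ on $G/H$ is proper and cocompact if and only if $H$ and $L$ have compact
centers and $(\g,\h_{\nc},\lf_{\nc})$ is a triple.
\end{theorem}

{\bf Proof. }After a finite covering, $G$ lies in a simply connected complex
group $G_{\C}$. Let $H_{\C}$ and $L_{\C}$ be the Zariski closures of $H$ and
$L$. They are reductive, and their derived Lie algebras are $[\h,\h]_{\C}$ and
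$[\lf,\lf]_{\C}$.

Suppose that $L\backslash G/H$ is compact. An invariant regular function $F$
is then bounded on $G$. For $g\in G$ and $X\in\g$ nilpotent, $F(g\exp tX)$ is
a bounded polynomial in $t\in\R$, and so it is constant. The unipotent
one-parameter subgroups generate $G$, which is Zariski dense in $G_{\C}$. So
$F$ is constant.

By Lemma \ref{crit}, the product of the commutator subgroups of $L_{\C}$ and
$H_{\C}$ acts transitively on $G_{\C}$. Hence every orbit of
$[L,L]\times[H,H]$ on $G$ is open, and there is only one orbit. It follows
that $L_{\nc}\times H_{\nc}$ acts cocompactly. Repeating the argument for this
group gives $G=L_{\nc}H_{\nc}$, and so $\g=\h_{\nc}+\lf_{\nc}$. Conversely,
the last equation implies that all orbits are open, by Lemma \ref{crit}.

A transitive action is proper if and only if its stabilizer is compact. If the
stabilizer in $L\times H$ is compact, then the transitive subgroup
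$L_{\nc}\times H_{\nc}$ is cocompact in $L\times H$. So the centers are
compact, and we have a triple. For the converse, $L_{\nc}\cap H_{\nc}$ is
semialgebraic and so has finitely many components. It is therefore compact if
its Lie algebra is. \qed

\section{Finding a factor to remove}

The next lemma is the main step. It uses only the largest and the smallest
degree, as in Totaro's Lemma 4.4 and Theorem 4.8 \cite{Totaro}.

\begin{lemma}
\label{leaf}
Let $\g=\h+\lf$, where $\g\neq 0$, $\h$ and $\lf$ are complex semisimple Lie
algebras. Then some simple ideal of $\h$ or of $\lf$ is contained in a single
factor of $\g$, and is either equal to that factor or large in it.
\end{lemma}

{\bf Proof. }Let $d$ be the largest degree of any factor of $\g$. Let $I$ be
the set of factors with maximal degree $d$, and let $m=|I|$. Call a simple
ideal of $\h$ or $\lf$ {\it top} if its maximal degree is $d$. We count ideals
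of $\h$ and of $\lf$ separately, and we write $n$ for the number of top
ideals. By Lemma \ref{large}, no simple ideal of $\h$ or $\lf$ has a degree
above $d$. Also, a top ideal acts only on factors in $I$, and its image in
each of these is everything or is large. So it suffices to find a top ideal
which acts on only one factor. Suppose that there is none.

The space $\pi_{2d-1}(G_{\C})_{\Q}$ has dimension $m$. Only the top ideals
contribute to it, one dimension each. So $n\geq m$, by Lemma \ref{crit}.

If a top ideal of $\h$ acts on a factor, then no other ideal of $\h$ does,
because the image has zero centralizer. The same holds for $\lf$. So there are
at most $2m$ pairs consisting of a top ideal and a factor on which it acts. By
our assumption there are at least $2n$ such pairs. Therefore $n=m$. Moreover,
each factor in $I$ is acted on by exactly one ideal of $\h$ and exactly one
ideal of $\lf$, and both are top.

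Now project $\pi_3(G_{\C})_{\Q}$ onto the summand $\Q^I$. Only the $m$ top
ideals contribute. Since all the Dynkin indices are 1, each contributes the
characteristic vector of the set of factors on which it acts. The vectors
coming from $\h$ add up to $(1,\ldots,1)$, and so do those coming from $\lf$.
Thus these $m$ vectors are linearly dependent and do not span $\Q^I$. This
contradicts Lemma \ref{crit}. \qed

\begin{corollary}
\label{realleaf}
Let $(\g,\h,\lf)$ be a triple with $\g\neq 0$. After interchanging $\h$ and
$\lf$ if necessary, some simple ideal $\e$ of $\h$ lies in a factor $\f$ of
$\g$ and is equal to $\f$ or large in it.
\end{corollary}

{\bf Proof. }Apply Lemma \ref{leaf} to the complexification. If complex
conjugation preserves the resulting factor, then it preserves the ideal too,
since the ideal has zero centralizer in the factor. Otherwise, add to the
factor and to the ideal their conjugates. This gives a complex factor $\f$ and
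a complex subalgebra $\e$. \qed

We remove $\f$ by passing to a stabilizer. This is the Lie algebra form of
\cite{Totaro}, Lemma 3.2.

\begin{lemma}
\label{remove}
In the situation of Corollary \ref{realleaf}, write $\g=\f\oplus\g'$, with
projections $\pr_{\f}$ and $\pr'$. Then $\h=\e\oplus\h'$ with
$\h'\subset\g'$. Let $\lf'=\{x\in\lf:\pr_{\f}(x)\in\e\}$. Then
$$\g'=\h'+\pr'(\lf'),\qquad \h'\cap\pr'(\lf')=\pr'(\h\cap\lf),$$
and the kernel of $\pr'$ on $\lf'$ is compact.
\end{lemma}

{\bf Proof. }The other simple ideals of $\h$ do not act on $\f$, because $\e$
has zero centralizer there. Write an element $y$ of $\g'$ as $a+x$ with
$a\in\h$ and $x\in\lf$. Then $\pr_{\f}(x)=-\pr_{\f}(a)\in\e$, so $x\in\lf'$
and $y=\pr'(a)+\pr'(x)$. Next, an element $x\in\lf'$ lies in $\h$ if and only
if $\pr'(x)\in\h'$. This gives the second equation, and shows that the kernel
lies in $\h\cap\lf$. \qed

\section{What happens inside one simple factor}

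We need three consequences of Theorem \ref{onish} for real Lie algebras. The
first two can also be extracted from \cite{On69}.

\begin{lemma}
\label{main}
Let $\uu$ be large in a real simple Lie algebra $\bb$, and let $\s$ be a
semisimple subalgebra with $\bb=\uu+\s$. Then $\s$ has a simple ideal $\vv$
with $\bb=\uu+\vv$, and $\uu\cap\vv$ is simple. If $\vv\neq\bb$, then one of
the following holds.

(1) $\bb$ and $\vv$ are absolutely simple, and $(\bb_{\C},\uu_{\C},\vv_{\C})$
is a row of Theorem \ref{onish}.

(2) $\bb$ is complex, $\vv$ is a complex subalgebra, and $(\bb,\uu,\vv)$ is a
row of Theorem \ref{onish}.

(3) $\bb=\so(8,\C)$, $\uu=\so(7,\C)$, $\vv$ is a real form of $\bb$, and
$(\uu\cap\vv)_{\C}=\g_2$.
\end{lemma}

{\bf Proof. }The algebra $\bb_{\C}$ has one factor or two conjugate factors.
By Theorem \ref{onish}, each of them is acted on by exactly one simple ideal
of $\s_{\C}$ which is not isomorphic to $\sll_2$. So $\s$ has a simple ideal
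$\vv$ such that all the remaining simple ideals of $\s_{\C}$ are isomorphic to
$\sll_2$. These contribute only in degree 2, where $\uu_{\C}$ already spans.
By Lemma \ref{crit}, $\bb=\uu+\vv$.

If $\bb$ is absolutely simple, or if $\vv$ is complex, it follows that
$\vv=\bb$ or that we are in case (1) or (2). Suppose that $\bb$ is complex and
$\vv$ is absolutely simple. Let $\w_1,\w_2\subset\vv_{\C}$ be the inverse
images of the two factors of $\uu_{\C}$ under the projections to the two
factors of $\bb_{\C}$. They are proper simple subalgebras, by Theorem
\ref{onish}, and complex conjugation interchanges them. Since $\vv_{\C}$ maps
onto $\bb_{\C}/\uu_{\C}$, we have $\vv_{\C}=\w_1+\w_2$. The only row of
Theorem \ref{onish} with $\uu\cong\vv$ is (5). So $\vv_{\C}=\so_8$,
$\w_i\cong\so_7$ and $\w_1\cap\w_2=\g_2$. As $\so_8$ does not occur in the
column $\vv$, the projections of $\vv_{\C}$ are onto. This is case (3). In
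every case, $\uu\cap\vv$ is simple. \qed

\begin{lemma}
\label{real}
In Lemma \ref{main}, suppose that $\uu$ and $\vv$ are noncompact, that
$\vv\neq\bb$, and that $\tf=\uu\cap\vv$ is compact. Then $(\bb,\uu,\vv)$ is a
row of Table \ref{basic}.
\end{lemma}

{\bf Proof. }In case (2), $\tf$ is complex simple and so is not compact. In
case (3), a maximal compact subalgebra of $\vv$ contains $\g_2$, which forces
$\vv=\so(7,1)$. Complex conjugation preserves the class of the standard
$\so_7$ in $\vv_{\C}$ and interchanges the classes of $\w_1$ and $\w_2$. So
these are the two spin subalgebras, and we have row (f).

In case (1), $\tf$ lies in maximal compact subalgebras of $\uu$ and $\vv$. So
$\tf_{\C}$ lies in proper symmetric subalgebras of both $\uu_{\C}$ and
$\vv_{\C}$. That is false for $\g_2\subset\so_7$ and for $\sll_3\subset\g_2$,
which excludes rows (5) and (6). In the other rows, the standard
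representation of $\vv_{\C}$ restricts to $\tf_{\C}$ as one nontrivial
irreducible representation plus a trivial one. The trivial part has dimension
1 for $\sll$ and $\so_9$, and 2 for $\spp$. For $\sll$ this restriction is
neither orthogonal nor symplectic, and for $\spp$ it has no invariant
Lagrangian splitting. So in rows (1), (2), (3), (4) and (7) we have,
respectively,
$$\vv=\su(2n,1),\quad \su(n,1),\quad \spp(n,1),\quad \so(8,1),\quad
\spp(1,1)=\so(4,1).$$

In row (1), the same argument gives $\uu=\spp(n,1)$. The standard
representation of $\bb_{\C}$ is not self-conjugate on $\vv$, so $\bb$ is some
$\su(p,q)$. It contains $\spp(n,1)$, and so it is $\su(2n,2)$.

In rows (2) to (4), consider the orthogonal representation of $\bb_{\C}$ in
which $\uu_{\C}$ fixes a unique line. It is self-conjugate, and the fixed line
shows that it is of real type. So $\bb=\so(p,q)$, and $\uu$ is the stabilizer
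of a non-null vector. As a representation of $\vv$, the space $\R^{p,q}$ is
$\C^{n,1}$, $\HH^{n,1}$, or the spin representation, which has signature
$(8,8)$. In the first two cases the vector has compact stabilizer in $\vv$
only if it is negative, apart from $\HH^{1,1}$, where the two signs are
equivalent. This gives rows (b), (c) and (d).

In row (7), $\uu$ is the split form of $\g_2$. Its 7-dimensional
representation has signature $(4,3)$, and we have row (e). \qed

\begin{lemma}
\label{between}
Let $(\bb,\uu,\vv)$ be a row of Table \ref{basic}, and let $\w$ be a simple
subalgebra with $\vv\subsetneq\w\subsetneq\bb$. Then $(\w,\vv)$ is isomorphic
to $(\su(2n,2),\spp(n,1))$ or $(\so(4,3),\so(4,1))$. The first pair occurs
only in row (c) and, for $n=1$, in row (e). The second occurs only in row (c)
with $n=1$.
\end{lemma}

{\bf Proof. }Row (f) is excluded because a real form of a complex simple
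algebra is a maximal subalgebra. In the other rows $\bb=\uu+\w$. So, by Lemma
\ref{main}, $\vv_{\C}$ and $\w_{\C}$ both appear in the column $\vv$ of
Theorem \ref{onish}, next to the same pair $(\bb_{\C},\uu_{\C})$. The only
inclusions among such entries are $\spp_{n+1}\subset\sll_{2n+2}$, in
$\so_{4n+4}$ or (for $n=1$) in $\so_7$, and $\spp_2,\sll_4\subset\so_7$, in
$\so_8$.

The real forms of $\sll_{2n+2}$ containing $\spp(n,1)$ are $\su(2n,2)$ and
$\sll(n+1,\HH)$. For the latter, the sum of the standard representation and
its dual has no real structure, which excludes it in row (c). Also
$\sll(2,\HH)=\so(5,1)$ does not lie in $\so(4,3)$.

If $\w_{\C}=\so_7$, then $\vv$ is the stabilizer of one or two vectors in the
real 7-dimensional representation of $\w$. So $\vv$ is not $\su(3,1)$, and we
are in row (c) with $n=1$. The spin representation of $\w$ is real and $\w$ is
noncompact, so $\w=\so(4,3)$. \qed

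\section{The classification}
\label{induction}

{\bf Proof of Theorem \ref{triples}. }Say that a triple is in {\it normal
form} if the factors of $\g$ can be divided into blocks and further factors
$\f_1,\ldots,\f_r$, and the simple ideals of $\h$ and $\lf$ into corresponding
blocks and further ideals $\q_1,\ldots,\q_r$, so that the following hold.

(N1) The ideals which act on a block of factors are exactly those in the
corresponding block. Their projections to the sum of these factors are the
members of a chain.

(N2) The ideal $\q_j$ projects isomorphically to $\f_j$, and acts on none of
$\f_1,\ldots,\f_{j-1}$.

In a normal form with $r>0$, the ideal $\q_r$ acts only on $\f_r$, and so
equals $\f_r$. The triple is then a graph extension of one in normal form with
$r-1$ further factors. So it suffices to prove that every triple is in normal
form. We use induction on the number of factors of $\g$.

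Choose $\e\subset\f$ by Corollary \ref{realleaf}, and use the notation of
Lemma \ref{remove}. If $\e=\f$, then $\lf'=\lf$. The kernel of $\pr'$ on $\lf$
is a compact ideal, and so it is zero. Thus $(\g,\h,\lf)$ is a graph extension
of the triple $(\g',\h',\pr'(\lf))$. We add $\f$ and $\e$ at the end of a
normal form of the latter.

So suppose that $\e$ is large in $\f$. We have $\f=\e+\pr_{\f}(\lf)$. By Lemma
\ref{main}, there is a simple ideal $\m$ of $\lf$ with
$\f=\e+\pr_{\f}(\m)$, and $\m'=\m\cap\lf'$ is simple. It is a proper
subalgebra of $\m$ and an ideal of $\lf'$. Since $\m$ maps onto $\f/\e$, we
have $\lf'/\m'\cong\lf/\m$, and so $\lf'$ is semisimple. By Lemma \ref{remove}
and Theorem \ref{trans},
$$(\g',\h',\pr'(\lf')_{\nc})$$
is a triple. By induction it is in normal form.

In each case below, we will show that $\pr_{\f}(\m)$ has compact centralizer
in $\f$. Then no other simple ideal of $\lf$ acts on $\f$. So $\lf'$ is the
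sum of $\m'$ and the other simple ideals of $\lf$, and these ideals keep their
places in the normal form. It remains only to place $\f$, $\e$ and $\m$.

Suppose first that $\m'$ is compact. Then $\pr_{\f}(\m)\neq\f$, since
otherwise $\m'\cong\e$. By Lemma \ref{real}, $(\f,\e,\pr_{\f}(\m))$ is a row
of Table \ref{basic}. In particular the centralizer is compact. The ideal $\m$
acts on no factor in a block of $\g'$, because it commutes with the member
from $\lf$ acting there, whose image has compact centralizer. So we get a
normal form by adding $\f$ as a new block, a chain with $k=1$.

Now suppose that $\m'$ is noncompact. Then $\m'$ maps injectively to $\g'$,
and it is one of the ideals in the normal form. It acts on the same factors of
$\g'$ as $\m$ does. It does not project onto any of them, because $\m$ is
bigger and also projects injectively. So $\m'$ is not one of the $\q_j$, nor
an inner member of a chain. It is therefore the member $\n_k=\uu$ or
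$\n_0=\vv$ of a chain
$$\vv\subsetneq\bb_1\subset\cdots\subset\bb_k=\bb.$$
We will add $\f$ to this block, with $\m$ in place of $\m'$ and with $\e$ as a
new member.

If $\m'$ is the member $\uu$, then the projection of $\m$ to $\bb_k$ properly
contains the maximal subalgebra $\uu$. So $\m$ identifies $\bb$ with a
subalgebra of $\f$, in such a way that $\f=\e+\bb$ and $\e\cap\bb=\uu$. It
follows that $\f=\e+\vv$, and that $\e\cap\vv=\uu\cap\vv$ is compact. By Lemma
\ref{real}, $(\f,\e,\vv)$ is a row of Table \ref{basic}. The enlarged block is
the chain
$$\vv\subsetneq\bb_1\subset\cdots\subset\bb_k\subset\f.$$

If $\m'$ is the member $\vv$, let $\w$ be the projection of $\m$ to $\bb_1$,
so that $\vv\subsetneq\w\subset\bb_1$. Then $\m$ identifies $\w$ with a
subalgebra of $\f$, with $\f=\e+\w$ and $\e\cap\w=\vv$. There are three
possibilities.

First, if $\w=\f$, then $\e=\vv$, and the enlarged block is the chain
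$$\vv\subsetneq\f\subset\bb_1\subset\cdots\subset\bb_k.$$

Second, if $\w=\bb$, then all the $\bb_j$ are equal. We have $\f=\e+\uu$, and
$\e\cap\uu=\vv\cap\uu$ is compact. By Lemma \ref{real}, $(\f,\e,\uu)$ is a row
of Table \ref{basic}. The enlarged block, read in the opposite direction, is
the chain
$$\uu\subsetneq\bb_k=\cdots=\bb_1\subset\f.$$

Third, suppose that $\w\neq\f$ and $\w\neq\bb$. By Lemma \ref{between}, $\w$
is absolutely simple, and $(\w_{\C},\vv_{\C})$ is $(\sll_{2n+2},\spp_{n+1})$
or $(\so_7,\so_5)$. On the other hand, apply Lemma \ref{main} to $\f=\e+\w$.
It shows that either $\w_{\C}=\so_8$, or $(\w_{\C},\vv_{\C})$ consists of the
last two entries in a row of Theorem \ref{onish}. Neither is the case, and so
this possibility does not occur.

In each case that occurs, $\pr_{\f}(\m)$ is the image of a member of a chain,
and so it has compact centralizer, as promised. Conditions (N1) and (N2) hold,
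because $\m$ acts on the same factors of $\g'$ as $\m'$, and $\e$ acts only on
$\f$. \qed

{\bf Proof of Theorem \ref{spaces}. }Up to a compact normal subgroup, $G$ is
$G_1\times A$, where $G_1$ has Lie algebra $\g_{\nc}$ and $A$ is a vector
group. Condition (1) says that $\af_H$ maps injectively to the Lie algebra of
$A$.

Suppose that a reductive subgroup $L$ acts properly and cocompactly on $G/H$.
Then $L\times H$ acts cocompactly on $G_1$. By Theorem \ref{trans},
$L_{\nc}\times H_{\nc}$ acts transitively on $G_1$. It acts trivially on $A$,
and so its stabilizer on $G_1$ is compact. Thus
$(\g_{\nc},\h_{\nc},\lf_{\nc})$ is a triple. If a one-parameter subgroup of
$\exp\af_H$ also acted trivially on $A$, then adjoining it to this transitive
group would give a noncompact stabilizer on $G_1\times A$. This proves (1).

For (2), put the triple in normal form. Each $\q_j$, and each inner member of
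a chain, projects onto a factor. A member $\n_k$ gives a pair $(\bb,\uu)$. A
member $\n_0$ gives the pair $(\bb_1,\vv)$. This is either $(\bb,\vv)$ or, by
Lemma \ref{between}, a pair from row (a) or (e).

Conversely, assume (1) and (2), and choose a factor as in (2) for each
noncompact simple ideal of $\h$. The image has compact centralizer, and so no
other noncompact simple ideal of $\h$ acts on the chosen factor. In each
chosen factor, take the partner of the image from Table \ref{basic}, or zero
if the image is the whole factor. Let $\lf_1$ be the sum of these subalgebras
and of all the noncompact factors that were not chosen. Then
$(\g_{\nc},\h_{\nc},\lf_1)$ is a triple. Let $\lf$ be the sum of $\lf_1$ and a
subspace of the split center of $\g$ complementary to the image of $\af_H$. By
Theorem \ref{trans}, $L\times H$ acts transitively on $G_1\times A$ with
compact stabilizer. \qed

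\section[Lattices in other subgroups]{Lattices in subgroups that are not
assumed reductive}

Many subgroups which are not reductive act properly and cocompactly on $G/H$,
for example the solvable Iwasawa subgroup of any noncompact semisimple $L$
found above. We show that they give no further compact quotients.

\begin{theorem}
\label{hull}
Let $G$ be semisimple and $H$ a reductive subgroup. Let $\Gamma$ be a discrete
subgroup which acts properly and cocompactly on $G/H$. If $\Gamma$ is a
cocompact lattice in a closed connected subgroup $L$ of $G$, then $L$ is
reductive with compact center.
\end{theorem}

The form $\omega$ in the proof, and the invariance of its integral under
deformation, come from work of Tholozan \cite{Tholozan} and Morita
\cite{Morita}. The treatment of the center is modeled on Benoist and Labourie
\cite{BL}.

{\bf Proof. }By Selberg's lemma we can assume that $\Gamma$ is torsion-free.
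Choose maximal compact subgroups $K_L\subset L$ and $K\subset G$ with
$K_L\subset K$. Conjugate $H$ so that $K_H=K\cap H$ is maximal compact in $H$.
Let $X=G/K$. Pull back an invariant volume form from $G/H$ to $G/K_H$, and
integrate it over the fibers of $G/K_H\rightarrow X$. The result is a
$G$-invariant form $\omega$ on the symmetric space $X$, which is therefore
closed.

The closed oriented manifold $N=\Gamma\backslash L/K_L$ is aspherical, and
$N\rightarrow\Gamma\backslash X$ is a homotopy equivalence. Let
$E\rightarrow N$ be the pullback of the bundle
$\Gamma\backslash G/K_H\rightarrow\Gamma\backslash X$. Since $H/K_H$ is
contractible, $E\rightarrow\Gamma\backslash G/H$ is a homotopy equivalence of
closed oriented manifolds. It follows that $\omega$ has degree $\dim N$ and
that
$$\int_N\omega=\pm\,\mathrm{vol}(\Gamma\backslash G/H)\neq 0.$$

Let $\varphi:L\rightarrow G$ be any homomorphism, and let $x\in X$ be fixed by
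$\varphi(K_L)$. The orbit map $L/K_L\rightarrow X$ pulls $\omega$ back to an
$L$-invariant form of top degree. Write $c(\varphi)$ for its integral over
$N$. The fixed set of $\varphi(K_L)$ is convex, and so Stokes' theorem shows
that $c(\varphi)$ does not depend on $x$. Hence it is unchanged when $\varphi$
is conjugated in $G$.

By Borel and Tits \cite{BoT}, the Zariski closure of $L$ lies in a real
parabolic subgroup $P$ whose unipotent radical contains that of the Zariski
closure. Choose a Levi subgroup of $P$ containing $K_L$, and let $\varphi$ be
the projection of $L$ to it. Then $\varphi$ is a limit of conjugates of the
inclusion by elements which centralize $K_L$. So $c(\varphi)\neq 0$. The
Zariski closure of $\varphi(L)$ is reductive; let $\s$ be its real Lie
algebra. By Mostow \cite{Mostow}, there is a Cartan decomposition
$\g=\kf\oplus\p$ compatible with $\s$, whose point $x\in X$ is fixed by
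$\varphi(K_L)$.

Since $c(\varphi)\neq 0$, the orbit map of $x$ is an immersion. That is,
$d\varphi^{-1}(\kf)=\kf_L$. The kernel of $d\varphi$ consists of nilpotent
elements and lies in $\kf_L$, so it is zero. The image of $d\varphi$ contains
$[\s,\s]$, by Zariski density. Therefore $\lf$ is the sum of a semisimple
ideal and its center $\z$, and $d\varphi(\z)$ is central in $\s$. It remains
to show that $\z\subset\kf_L$.

If not, some element of $d\varphi(\z)$ has a nonzero component $Y\in\p$, which
is again central in $\s$. The tangent space of the orbit at $x$ contains $Y$
and lies in the centralizer $\p^Y$ of $Y$ in $\p$. So we get a contradiction
to $c(\varphi)\neq 0$ if we show that the contraction $i_Y\omega$ vanishes on
$\p^Y$.

View elements of $\g$ as vector fields on $X$. Since $\omega$ is closed and
invariant, $i_{[U,V]}\omega=\pm\,d(i_Ui_V\omega)$ for all $U,V\in\g$. Let $M$
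be the connected centralizer of $Y$, which is reductive. The bracket
$\Lambda^2\g\rightarrow\g$ is onto, and so $Y$ is the image of an
$M$-invariant element. Hence $i_Y\omega=d\beta$ for an $M$-invariant form
$\beta$. The orbit $Mx$ is a symmetric space with tangent space $\p^Y$, and
every $M$-invariant form on it is closed. So $i_Y\omega$ vanishes on $\p^Y$.
\qed

\end{document}
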